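\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Hom}{\operatorname{Hom}}
\newcounter{prg}[section]
\renewcommand{\theprg}{\thesection.\arabic{prg}}
\newcommand{\prg}[1]{\refstepcounter{prg}\paragraph{\theprg\ \ #1}}
\newtheorem{theorem}{Theorem}[prg]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pro}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{\Large\bf THE MINIMAL MODEL OF A CIRCLE ACTION,\\ ONE ORBIT AT A TIME}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a smooth circle action on a manifold $M$, Roig and Saralegi-Aranguren
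showed that the minimal dg module of $M$, over the Sullivan model of the orbit
space, is a cone on the Euler map. We give a short proof of their theorem,
using ordinary differential forms and a computation on a single orbit.
\end{abstract}

How can a manifold $M$ with a smooth circle action be modelled from its orbit
space $B$? If there are no fixed points, a connection form $\chi$ and the Euler
form $e=d\chi$ lead to the classical model $\cA(B)\otimes\Lambda(x)$. Here
$\cA(B)$ is the Sullivan minimal model of $B$, and $dx$ represents $e$. Along a
fixed point set $F$ neither form is defined. The main theorem of
\cite[\S4.3]{RS} says that one still has
\begin{equation}\label{formula}
\cM(M)=\cA(B)\oplus_{e'}\cM(B,F).
\end{equation}
In this formula $\cM(M)$ and $\cM(B,F)$ are minimal $\cA(B)$-dg modules, $e'$ is
a model of multiplication by $e$, and the right-hand side is the cone of $e'$.

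Our proof of (\ref{formula}) rests on the map
$$
(\alpha,\beta)\longmapsto\alpha+\chi\wedge\beta ,
$$
where $\alpha$ and $\beta$ are smooth basic forms and $\beta$ vanishes near $F$.
This is a map of sheaves on $B$, so we may test it near one orbit, and then on
the orbit itself. There it says that the cohomology of a circle is spanned by
$1$ and $\chi$, and that of a point by $1$. To pass from smooth forms to
Sullivan's polynomial forms, we map both into their tensor product as sheaves.

For example, let the circle rotate $S^2$, with height $z$ and longitude
$\theta$. Then $B$ is an interval, $\cA(B)=\R$, and $\cM(B,F)$ is spanned by one
form $f(z)\,dz$, where $f$ is a bump function. With $\chi=d\theta$, the two
generators of the cone go to $1$ and $d\theta\wedge f(z)\,dz$, which span
$H^*(S^2)$.

The map above and the algebra of cones come from \cite{RS}. That paper
stratifies and unfolds $M$ and $B$, works with Verona's controlled forms
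\cite{V}, and takes special metrics and a reduction to invariant forms from
\cite{HS}. It reaches polynomial forms through a theory of liftable simplices.
None of these is needed here. We know of no other proof of (\ref{formula}). Its
cohomological consequence, the Gysin sequence, is older \cite[p.~161]{Br2}.
Later work on that sequence \cite{RPS,RSW} still uses controlled forms, and
\cite{RPS} already multiplies connection forms by forms vanishing near the
singular set.

Our tools are classical. The de Rham theorem for basic forms is due to Koszul
\cite{K}; see \cite{PPT} for a version with sheaves. Studying a map through the
stalks of a direct image is Leray's method. We sheafify polynomial forms as one
does singular cochains in \cite{Go,Br1}, and tensoring two resolutions is a
standard device of sheaf theory. Minimal dg modules are developed in
\cite{R,KM}. We quote only the slice theorem and textbook facts on sheaves and
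Sullivan's theory, each stated where it is used.

Section 1 contains the algebra and Section 2 the basic forms. Formula
(\ref{formula}) is proved in Section 3. Two proofs are deferred to the Appendix.

\medskip
\noindent{\bf Convention.} Coefficients are real, and {\em quis} means
quasi-isomorphism. Differential graded commutative (dgc) algebras and their
modules are graded in degrees $\ge0$. The manifold $M$ is connected, Hausdorff,
second countable and without boundary. We assume neither compactness, nor finite
type, nor simple connectivity. We write $A_\R(Z)$ for the polynomial forms on
the singular simplices of a space $Z$, and $A_\R(B,F)$ for the kernel of
$A_\R(B)\to A_\R(F)$.

\section{Minimal dg modules}

We recall minimal models of modules and compute the model of a cone.

\prg{Cones.} Let $P$ and $N$ be dg modules over a dgc algebra $A$. An element of
degree $p$ of the complex $\Hom_A(P,N)$ is a linear map $g$ of degree $p$ with
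$g(ax)=(-1)^{p|a|}a\,g(x)$. Its differential is $dg-(-1)^pgd$. The cocycles are
the {\em morphisms}, of degree $0$ unless otherwise stated, and cohomologous
morphisms are {\em homotopic}.

The {\em cone} of a morphism $\varphi\colon P\to N$ of degree $2$ is the module
$N\oplus_\varphi P=N\oplus sP$, in which $N$ is a submodule and
$$
|sx|=|x|+1,\qquad a\cdot sx=(-1)^{|a|}s(ax),\qquad d(sx)=\varphi x-s\,dx .
$$

\prg{Minimal models.} For the rest of this section, $A^0=\R$. A module is
{\em minimal} if it is free, $P=A\otimes V$, with
$V=\bigoplus_{n,q\ge0}V(n,q)$, where $V(n,q)$ has degree $n$ and
$$
dV(n,q)\subset A\otimes\bigoplus_{(m,r)<(n,q)}V(m,r)
$$
for the lexicographic order. A {\em minimal model} of $N$ is a quis $P\to N$
with $P$ minimal. The following facts are classical.

\begin{lemma}\label{alg}
{\rm(a)} If $P$ is minimal, $\Hom_A(P,-)$ preserves quis.
{\rm(b)} Every module has a minimal model.
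{\rm(c)} Modules joined by a chain of quis have isomorphic minimal models.
\end{lemma}
\pro See \ref{A1}. \qed

\prg{The model of a cone.} Let $\rho\colon A\to N$ be a quis of modules, let
$\sigma\colon P\to Q$ be a minimal model, and let $\varphi\colon Q\to N$ be a
morphism of degree $2$. A {\em model} of $\varphi$ is a morphism
$\varphi'\colon P\to A$ of degree $2$ such that
\begin{equation}\label{h}
\varphi\sigma-\rho\varphi'=dh+hd\qquad\hbox{for some }h\in\Hom^1_A(P,N).
\end{equation}
By Lemma \ref{alg}(a), it exists and is unique up to homotopy.

\begin{proposition}\label{cone}
The minimal model of $N\oplus_\varphi Q$ is $A\oplus_{\varphi'}P$.
\end{proposition}
\pro The $A$-linear map $a+sx\mapsto\rho a-hx+s\sigma x$ commutes with $d$ by
(\ref{h}). It is $\rho$ on the submodule $A$ and induces $\sigma$ on the
quotient, so it is a quis by the Five Lemma. The module $A\oplus_{\varphi'}P$ is
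free on $1$ and $sV$. It is minimal: put $1$ in position $(0,0)$ and $sV(n,q)$
in position $(n+1,q)$. \qed

\section{Basic forms}

Fix a smooth circle action on $M$, with orbit map $\pi\colon M\to B$ and
fundamental vector field $X$. The zero set of $X$ is the fixed point set $F$,
a closed submanifold of $M$, which we also regard as a subset of $B$. The space
$B$ is metrizable.

\prg{Soft sheaves.} We use the following facts about sheaves of vector spaces on
a metrizable space $Z$ (see \cite[II.3]{Go} or \cite[I.6, II.9]{Br1}).
\begin{itemize}
\item[(S1)] Flabby sheaves are soft. So are modules over a soft sheaf of rings,
and restrictions of soft sheaves to closed subsets.
\item[(S2)] An epimorphism with soft kernel is onto on global sections. A map of
non-negatively graded complexes of soft sheaves which is a quis on every stalk
is a quis on global sections.
\item[(S3)] Let $S$ be a presheaf in which every compatible family of sections
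on an open cover of $Z$ comes from some element of $S(Z)$. Then $S(Z)$ maps onto
the global sections of the associated sheaf.
\end{itemize}

\prg{Forms near an orbit.} Let $\Om_M$ be the sheaf of smooth forms on $M$. A
form $\alpha$ is {\em basic} if $i_X\alpha=i_Xd\alpha=0$. For $U\subset B$ open,
let $\Om_B(U)$ be the dgc algebra of basic forms on $\pi^{-1}U$. Let
$\Om_{B,F}(U)$ be the ideal of those which vanish near $F\cap\pi^{-1}U$. The
global sections of these three sheaves are written $\Om(M)$, $\Om(B)$ and
$\Om(B,F)$.

Averaging gives invariant partitions of unity, so the sheaf of rings $\Om_B^0$
is soft. By (S1), so are $\Om_B$, $\Om_{B,F}$ and $\pi_*\Om_M$.

By the slice theorem \cite[VI.2]{Br2}, each orbit $O$ has a basis of invariant
neighborhoods which are open disc bundles in an equivariant Euclidean vector
bundle over $O$. We call them {\em tubes}.

\begin{lemma}\label{tube}
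Let $W$ be a tube around $O$ and let $U=\pi(W)$. Then $U$ is contractible, and
restriction to $O$ gives quis
$$
\Om_M(W)\longrightarrow\Om(O)\qquad\hbox{and}\qquad\Om_B(U)\longrightarrow\R .
$$
In particular, $\Om_B$ is a resolution of the constant sheaf $\R$.
\end{lemma}
\pro The homotopy $r_t(w)=tw$ retracts $W$ equivariantly onto $O$, so it
contracts $U$. The operator $K\omega=\int_0^1i_{\partial_t}r^*\omega\,dt$
satisfies $dK+Kd=\mathrm{id}-r_0^*$. By equivariance $i_XK=-Ki_X$, so $K$
preserves basic forms. Finally, the basic forms on $O$ are the constants. \qed

\prg{Smooth and polynomial forms.} Fix a Sullivan minimal model
$\rho_0\colon\cA(B)\to A_\R(B)$. It exists because $B$ is path connected, and
$\cA(B)^0=\R$ \cite[\S14]{FHT}. Through $\rho_0$ and $\pi^*$, both $A_\R(M)$ and
$A_\R(B,F)$ are $\cA(B)$-dg modules. Their minimal models are, by definition,
$\cM(M)$ and $\cM(B,F)$.

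\begin{theorem}\label{comp}
There is a quis of dgc algebras $\rho\colon\cA(B)\to\Om(B)$ such that, for the
module structures defined by $\rho$, the minimal models of $\Om(M)$ and
$\Om(B,F)$ are $\cM(M)$ and $\cM(B,F)$.
\end{theorem}
\pro See \ref{A2}. \qed

\section{The model of $M$}

\prg{The Euler map.} Take any invariant Riemannian metric $\mu$ on $M$, and put
$$
\chi=\mu(X,\cdot)/\mu(X,X),\qquad e=d\chi\qquad\hbox{on }M-F .
$$
The form $\chi$ is invariant and $\chi(X)=1$. Hence the {\em Euler form} $e$ is
closed and basic. If $\beta$ vanishes near $F$, then $\chi\wedge\beta$ and
$e\wedge\beta$ extend smoothly by zero across $F$. So multiplication by $e$ is a
morphism of degree $2$ of $\Om(B)$-dg modules,
$$
e\colon\Om(B,F)\longrightarrow\Om(B).
$$

\begin{proposition}\label{key}
The following map is a quis of $\Om(B)$-dg modules:
$$
\Delta\colon\Om(B)\oplus_e\Om(B,F)\longrightarrow\Om(M),\qquad
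\alpha+s\beta\longmapsto\alpha+\chi\wedge\beta .
$$
\end{proposition}
\pro It is a morphism because $\chi$ has degree one and
$d(\chi\wedge\beta)=e\wedge\beta-\chi\wedge d\beta$. The same formula defines a
map of complexes of soft sheaves on $B$,
$$
\Om_B\oplus_e\Om_{B,F}\longrightarrow\pi_*\Om_M .
$$
By (S2), it is enough to check the stalk at each orbit $O$.

If $O$ is a fixed point, the stalk of $\Om_{B,F}$ is zero. By Lemma \ref{tube},
the stalks of $\Om_B$ and $\pi_*\Om_M$ both have cohomology $\R$, spanned by
$1$.

If $O$ is a circle, take a tube $W$ which misses $F$, and let $U=\pi(W)$. Then
$\Om_{B,F}(U)=\Om_B(U)$ and $e|_O=0$. Restriction to $O$ gives a commutative
square
$$
\begin{array}{ccc}
\Om_B(U)\oplus_e\Om_B(U)&\stackrel{\Delta}{\longrightarrow}&\Om_M(W)\\[2pt]
\downarrow&&\downarrow\\[2pt]
\R\oplus_0\R&\longrightarrow&\Om(O).
\end{array}
$$
The vertical maps are quis by Lemma \ref{tube} and the Five Lemma. The bottom
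map sends the two generators to $1$ and $\chi|_O$. These form a basis of
$H^*(O)$, since $\chi(X)=1$. So the top map is a quis, and we pass to the limit
over $W$. \qed

\prg{The main theorem.} Take $\rho$ and a minimal model
$\sigma\colon\cM(B,F)\to\Om(B,F)$ as in Theorem \ref{comp}.

\begin{theorem}[Roig and Saralegi-Aranguren]\label{main}
For every smooth circle action on $M$ and every model
$e'\colon\cM(B,F)\to\cA(B)$ of the Euler map, there is an isomorphism of
$\cA(B)$-dg modules
$$
\cM(M)\cong\cA(B)\oplus_{e'}\cM(B,F).
$$
\end{theorem}
\pro By Proposition \ref{cone}, the right-hand side is a minimal model of
$\Om(B)\oplus_e\Om(B,F)$. By Proposition \ref{key}, it is a minimal model of
$\Om(M)$. Theorem \ref{comp} and Lemma \ref{alg}(c) identify it with $\cM(M)$.
\qed

\prg{Remarks.}

a) The quis onto the de Rham model is explicit. With $h$ as in (\ref{h}), it is
$a+sx\mapsto\rho(a)-h(x)+\chi\wedge\sigma(x)$.

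\smallskip
b) Up to homotopy, $e'$ depends only on the Euler class $[e]\in H^2(B-F)$.
Indeed, if $e$ is changed by $d\gamma$, with $\gamma$ basic on $M-F$, then
$\beta\mapsto\gamma\wedge\beta$ is a homotopy between the two Euler maps.

\smallskip
c) In \cite{RS}, $\cM(B,F)$ and $e'$ are defined with controlled forms. They
agree with ours. Controlled forms also give soft resolutions of $\R$ by dgc
algebras \cite{V}, compatible with $\pi$ and restricting onto the forms on $F$.
The proof in \ref{A2} uses nothing else, so the minimal models are the same.

To compare the Euler maps, first keep only the controlled forms which vanish
near $F$. By (S2) this does not change the relative cohomology, since the
relative complex has acyclic stalks along $F$. Next, tensor the sheaves of
controlled and basic forms, as in step II of \ref{A2}. Both relative modules
then map by quis to the sections of the product which vanish near $F$. The two
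Euler forms act on this module and both represent the Euler class, so the two
maps are homotopic as in b).

\section{Appendix}

\prg{Proof of Lemma \ref{alg}.}\label{A1}

(a) The mapping cone $C$ of a quis is acyclic, and we must show that
$\Hom_A(P,C)$ is acyclic. Given a cocycle $g$ of degree $p$, we solve
$dh+(-1)^phd=g$ by induction on $(n,q)$. For $v$ in a basis of $V(n,q)$, the
element $gv-(-1)^ph(dv)$ is already defined and is closed. Take for $hv$ a
primitive of it.

(b) Suppose that $\sigma\colon P\to N$ is given, with $P$ minimal and generated
in degrees $\le n$, and that its mapping cone
$$
C^k=N^k\oplus P^{k+1},\qquad d(y,x)=(dy+\sigma x,-dx),
$$
is acyclic in degrees $<n$. We start from $P=0$ and $n=0$. Choose cocycles
$(y,x)$ representing a basis of $H^n(C)$. For each of them, adjoin to $P$ a
generator $v$ of degree $n$, with $dv=-x$ and $\sigma v=y$. Then
$d(0,v)=(y,x)$, so $H^n(C)$ dies in the new cone. Since $A^0=\R$, the only
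elements added in degrees $<n$ are the combinations of the $(0,v)$. Their
differentials are independent in $H^n(C)$, so no cohomology appears in those
degrees. Repeat this step for $q=0,1,\ldots$ and take the union. The cone is now
acyclic in degrees $\le n$, and we go on to $n+1$.

(c) By (a), minimal models lift through quis. So it suffices to compare two
minimal models $A\otimes V$ and $A\otimes V'$ of one module. By (a) again, there
is a homotopy equivalence $f$ between them. Dividing by $A^+$, we get a homotopy
equivalence $\bar f\colon V\to V'$. It is an isomorphism, because minimality
makes both differentials zero. Filter by the degree in $A$. This filtration is
finite in each degree, and $f$ induces $\mathrm{id}\otimes\bar f$ on the
associated graded spaces. So $f$ is an isomorphism. \qed

\prg{Proof of Theorem \ref{comp}.}\label{A2}

We use three facts from \cite[\S\S10, 12]{FHT}. Polynomial forms on a simplicial
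set compute its cohomology, naturally. Their restriction to a simplicial subset
is onto. A morphism from a Sullivan algebra lifts, up to homotopy, through any
quis of dgc algebras.

Let $Z$ be $M$, $B$ or $F$, and let $\Om_F$ denote the restricted sheaf
$\Om_B|_F$. By (S1) and Lemma \ref{tube}, in each case $\Om_Z$ is a soft
resolution of $\R$, and $Z$ has a basis of contractible open sets.

\medskip\noindent{\bf I. Polynomial forms as a sheaf.}
Let $\cP_Z$ be the sheaf associated to $U\mapsto A_\R(U)$. By local
contractibility, it is a resolution of $\R$. For an open cover $\cU$ of $Z$, let
$K_\cU$ be the simplicial set of singular simplices which lie in some member of
$\cU$. The restriction $A_\R(Z)\to A_\R(K_\cU)$ is onto, and it is a quis by the
theorem of small simplices. So its kernel $I_\cU$ is acyclic.

An element of $A_\R(K_\cU)$ is the same as a compatible family of forms on the
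members of $\cU$. Hence $A_\R(Z)\to\cP_Z(Z)$ is onto, by (S3). Its kernel is the
directed union of the $I_\cU$, so it is a quis. The same argument applies to any
open $U\subset Z$. Thus $A_\R(Z)\to A_\R(U)\to\cP_Z(U)$ is onto, and $\cP_Z$ is
flabby.

\medskip\noindent{\bf II. The tensor product.}
The sheaf of dgc algebras $\cE_Z=\cP_Z\otimes_\R\Om_Z$ is soft, being an
$\Om_Z^0$-module. By the K\"unneth formula, the maps
$\cP_Z\to\cE_Z\leftarrow\Om_Z$ are quis on stalks. Write $\cE(Z)$ for the global
sections of $\cE_Z$. By (S2) and step I, the horizontal maps in the following
commutative diagram of dgc algebras are quis:
$$
\begin{array}{ccccc}
A_\R(M)&\longrightarrow&\cE(M)&\longleftarrow&\Om(M)\\
\uparrow&&\uparrow&&\uparrow\\
A_\R(B)&\stackrel{u}{\longrightarrow}&\cE(B)&\stackrel{w}{\longleftarrow}&\Om(B)\\
\downarrow&&\downarrow&&\downarrow\\
A_\R(F)&\longrightarrow&\cE(F)&\longleftarrow&\Om_F(F).
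\end{array}
$$
The three downward maps are onto. For the first, this is one of the quoted
facts. The other two come from maps of sheaves on $B$ which are onto on stalks
and whose kernels are $\Om_B^0$-modules, so (S2) applies. Let $\cE(B,F)$ be the
kernel of the middle one. The Five Lemma gives quis
$$
A_\R(B,F)\longrightarrow\cE(B,F)\longleftarrow\Om(B,F).
$$

\medskip\noindent{\bf III. The module structures.}
Lift $u\rho_0$ through $w$. This gives a morphism $\rho\colon\cA(B)\to\Om(B)$
and a homotopy $\Psi\colon\cA(B)\to\cE(B)\otimes\Lambda(t,dt)$ from $u\rho_0$ to
$w\rho$. In particular, $\rho$ is a quis.

Let $N$ be $\cE(M)$ or $\cE(B,F)$. Write $N_0$ and $N_1$ for $N$ with the
$\cA(B)$-module structures defined by $u\rho_0$ and $w\rho$. Let $\cA(B)$ act on
$N\otimes\Lambda(t,dt)$ through $\Psi$. Evaluation at $t=0$ and $t=1$ gives quis
of $\cA(B)$-dg modules
$$
N_0\longleftarrow N\otimes\Lambda(t,dt)\longrightarrow N_1 .
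$$
Together with step II, these join $A_\R(M)$ to $\Om(M)$, and $A_\R(B,F)$ to
$\Om(B,F)$, by chains of quis of $\cA(B)$-dg modules. Lemma \ref{alg}(c)
completes the proof. \qed

\begin{thebibliography}{RSW}

\bibitem[Br1]{Br1} G. Bredon: {\sl Sheaf theory}, 2nd ed. Graduate Texts in
Math. {\bf 170}, Springer, 1997.

\bibitem[Br2]{Br2} G. Bredon: {\sl Introduction to compact transformation
groups}. Academic Press, 1972.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas: {\sl Rational
homotopy theory}. Graduate Texts in Math. {\bf 205}, Springer, 2001.

\bibitem[Go]{Go} R. Godement: {\sl Topologie alg\'ebrique et th\'eorie des
faisceaux}. Hermann, 1958.

\bibitem[HS]{HS} G. Hector and M. Saralegi: {\it Intersection cohomology of
$S^1$-actions}. Trans. Amer. Math. Soc. {\bf 338} (1993), 263--288.

\bibitem[K]{K} J.-L. Koszul: {\it Sur certains groupes de transformations de
Lie}. G\'eom\'etrie diff\'erentielle (Strasbourg, 1953), CNRS, 137--141.

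\bibitem[KM]{KM} I. Kriz and J. P. May: {\sl Operads, algebras, modules and
motives}. Ast\'erisque {\bf 233} (1995).

\bibitem[PPT]{PPT} M. J. Pflaum, H. Posthuma and X. Tang: {\it Geometry of orbit
spaces of proper Lie groupoids}. arXiv:1101.0180.

\bibitem[R]{R} A. Roig: {\it Minimal resolutions and other minimal models}.
Publ. Mat. {\bf 37} (1993), 285--303.

\bibitem[RS]{RS} A. Roig and M. Saralegi-Aranguren: {\it Minimal models for
non-free circle actions}. Illinois J. Math. {\bf 44} (2000), 784--820.
arXiv:math/0004141.

\bibitem[RPS]{RPS} J. I. Royo Prieto and M. Saralegi-Aranguren: {\it The Gysin
sequence for $S^3$-actions on manifolds}. arXiv:1001.0388.

\bibitem[RSW]{RSW} J. I. Royo Prieto, M. Saralegi-Aranguren and R. Wolak:
{\it Smith-Gysin sequence}. arXiv:2310.04309.

\bibitem[V]{V} A. Verona: {\it Le th\'eor\`eme de de Rham pour les
pr\'estratifications abstraites}. C. R. Acad. Sci. Paris {\bf 273} (1971),
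886--889.

\end{thebibliography}
\end{document}
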